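\documentclass[11pt,oneside]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\bj}{\mathbf{j}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\epsilon}
\newcommand{\thalf}{\tfrac12}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\Pol}{Pol}
\DeclareMathOperator{\sgn}{sgn}

\title{Solving the Casimir recursion relations for general conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We solve the Casimir recursion relation for the series expansion of a conformal block with arbitrary external and exchanged $Spin(d)$ representations, in any integer dimension $d\geq 3$. The known recursion is a matrix equation built from $6j$ symbols of $Spin(d-1)$. We show that a Fourier transform of the three-point functions splits it into scalar recursions which contain no $6j$ symbols and do not depend on the external operators. Their solution is a finite sum whose length is bounded independently of the level. It implies that the poles of a block in the exchanged dimension are simple in odd $d$ and at most double in even $d$. We then compute the full polar part at every pole. At a double pole it is an explicit combination of at most four other blocks. This gives a Zamolodchikov-type recursion relation for general blocks which holds directly in even dimensions, including $d=4$.
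}

\begin{document}
\maketitle

\section{Introduction}

The numerical conformal bootstrap~\cite{RRTV,Review} takes as input the expansion coefficients of conformal blocks, regarded as rational functions of the dimension $\Delta$ of the exchanged operator. For external scalars these coefficients were found in closed form by Dolan and Osborn~\cite{DO}. A block with spin can be built from simpler ones by differential operators~\cite{CPPR,Seed4d,WeightShifting,BuricSchomerus}, or from irreducible projectors by substitution rules~\cite{Fortin}. These methods reach any given block, but each new set of representations requires a new symbolic calculation.

Two recursive methods treat all representations at once. The first uses the Casimir equation. Extending~\cite{HR,Radial}, Kravchuk~\cite{Kravchuk} derived a one-step recursion for the matrices $\Lambda_{p,\bfm}$ which describe the contribution of the descendants of level $p$ and spin $\bfm$ to a general block. It requires $6j$ symbols of $Spin(d-1)$, which are not available in closed form for general $d$, and it has to be iterated level by level. The iteration introduces many spurious poles in $\Delta$.

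The second method reconstructs a block from its poles in $\Delta$~\cite{Zamolodchikov,KPS}. Penedones, Trevisani and Yamazaki~\cite{PTY} classified the poles. Erramilli, Iliesiu and Kravchuk~\cite{EIK} computed all residues in $d=3$, which is the basis of the program of~\cite{blocks3d}, and indicated how to proceed in higher $d$ when the Clebsch-Gordan coefficients are known. This recursion assumes simple poles. In even $d$ higher poles occur~\cite{PTY,Yamazaki}. For scalars they can be handled by continuation in $d$, but this is not available for Weyl spinors or self-dual tensors. To our knowledge the polar parts of general blocks in even $d$ have not been determined, and~\cite{Kravchuk} points out the lack of a direct proof that the poles are at most double.

In this paper we solve the first recursion and use the solution to complete the second. For a primary of dimension $\Delta=h+\delta$, $h=d/2$, and spin $\bj$ we find
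\begin{align}
\Lambda_{p,\bfm}&=\sum_{\mu,\nu}g^{\mu\nu}_{p,\bfm}\;\cL^{p,\bfm}_\mu t_L\otimes\cR^{p,\bfm}_\nu t_R,\label{eq:factorization}\\
g^{\mu\nu}_{p,\bfm}&=\frac{\Gamma(h)\,\dim\bfm\;\cN_\nu(\delta)}{4^{\delta+p}\sqrt{\dim\mu\,\dim\nu}}
\sum_{l\equiv p\,(\mathrm{mod}\,2)}\ \sum_{l'}w_l(p)\,w_{l'}(p+2\delta)\,\langle\mu|\Pi_l\widetilde\Pi_{l'}|\nu\rangle,\label{eq:solution}
\end{align}
where
\begin{equation}
w_l(v)=\frac{1}{\Gamma\big(1+\frac{v-l}{2}\big)\,\Gamma\big(h+\frac{v+l}{2}\big)}.
\end{equation}
Here $\mu,\nu$ run over the $Spin(d-1)$ representations common to $\bj$ and $\bfm$. The external operators enter only through the three-point structures $t_L,t_R$ and the explicit linear maps $\cL,\cR$ of~\eqref{eq:LR}. The factor $\cN_\nu$ is the product~\eqref{eq:N}, and $\Pi_l,\widetilde\Pi_{l'}$ are the $\Delta$-independent matrices of section~\ref{sec:orbital}. Each of $l,l'$ takes at most $2j_1+1$ values, where $j_1$ is the first row of $\bj$, whatever the level.

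Our second result is the polar part of a general block at each of its poles. The typical formula at a double pole $\delta=\delta_*+\e$ is
\begin{equation}\label{eq:introdouble}
g_A=\frac{R}{\e}\big(g_B+\sigma\,g_{\bar B}\big)+S\Big(\frac{\tau}{\e}-\frac1{\e^2}\Big)g_{\bar A}+O(1).
\end{equation}
Here $A$ is the exchanged primary, $B$ is a null descendant, bars denote shadows, and all four dimensions are shifted by the same $\e$. The constants $R,\sigma,S,\tau$ are given in closed form.

Several ideas that we use are due to others. The little-group decomposition in momentum space goes back to~\cite{Mack,Dobrev}. It was applied to shadow transforms in~\cite{Harmonic} and to residues of blocks in~\cite{EIK}. Combining two external spins into one $Spin(d)$ representation follows~\cite{SSI}. The Fourier transform of the inversion is a Euclidean analogue of the operator-valued Bessel function of Gross and Kunze~\cite{GrossKunze}, and section~\ref{sec:relations} exploits the partial equivalences at integer points studied in~\cite{Dobrev}. Finally,~\eqref{eq:solution} is a formula for the inverse Gram matrix of descendants. This matrix was computed for scalar primaries by Faraut and Kor\'anyi~\cite{FK}, and by Nakahama~\cite{Nakahama} for special spins whose descendants are multiplicity-free.

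The paper has three parts. Section~\ref{sec:rep} sets up the representation theory. In section~\ref{sec:casimir} we decouple and solve the Casimir equation. In section~\ref{sec:poles} we find the polar parts and the resulting recursion relation. We conclude in section~\ref{sec:conclusions}. The appendices contain our conventions, the computation of $\cN_\nu$, and the limit of large $\Delta$.

\section{Representation theory on the sphere}
\label{sec:rep}

\subsection{Dimensional reduction}
\label{sec:reduction}

We work in Euclidean signature and set $n=\lfloor h\rfloor$. Irreducible representations of $Spin(d)$ are labeled by highest weights $\bfm=(m_1,\ldots,m_n)$ and act on spaces $V_\bfm$. Those of $Spin(d-1)$, the stabilizer of $e_1$, are denoted by $\mu,\nu$. We write $\Box$ for the vector representation and $\Box_i$ for a unit shift of row $i$. In terms of
\begin{equation}
\lambda_i=m_i+h-i,\qquad y_k=\mu_k+h-\thalf-k,
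\end{equation}
the quadratic Casimirs $C(\bfm)$ and $C'(\mu)$ are $\sum\lambda_i^2$ and $\sum y_k^2$, minus the values of these sums for the trivial representation. The representation $\mu$ occurs in $\bfm$, and then exactly once, if and only if the two have the same statistics and
\begin{equation}\label{eq:interlace}
\begin{aligned}
&\lambda_1>y_1>\lambda_2>\dots>y_{n-1}>|\lambda_n|&&(d=2n),\\
&\lambda_1>y_1>\lambda_2>\dots>\lambda_n>|y_n|&&(d=2n+1).
\end{aligned}
\end{equation}
We then write $\mu\in\bfm$ and denote the Gelfand-Tsetlin isometry by $\iota^\bfm_\mu:V_\mu\to V_\bfm$.

We need two sets of coefficients, both listed for all $d$ in appendix B of~\cite{Kravchuk}, whose phases we adopt. The vector isoscalar factors $c_\mu$ are defined by
\begin{equation}\label{eq:cdef}
\big(\iota_\mu^{\bfm\dagger}\otimes e_1^T\big)\big|_{V_{\bfm'}\subset V_\bfm\otimes\mathbb{C}^d}=c_\mu(\bfm,\bfm')\,\iota_\mu^{\bfm'\dagger}.
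\end{equation}
Up to an irrelevant overall sign they are
\begin{equation}\label{eq:c}
c_\mu(\bfm,\bfm\pm\Box_i)=\sqrt{\frac{\prod_k\big((\lambda_i\pm\thalf)^2-y_k^2\big)}{2f_i^\pm\prod_{k\ne i}(\lambda_i^2-\lambda_k^2)}},\qquad
c_\mu(\bfm,\bfm)=\frac{\prod_k y_k}{\sqrt{\prod_k(\lambda_k^2-\frac14)}}.
\end{equation}
Here $f_i^\pm=1$ for even $d$ and $f_i^\pm=\lambda_i(\lambda_i\pm\thalf)$ for odd $d$. The second coefficient exists only for odd $d$ and $m_n\neq0$. The first is non-zero whenever $\mu$ occurs in both representations.

The reduced matrix elements are defined, for $\alpha\geq2$, by
\begin{equation}\label{eq:rme}
\iota_{\mu'}^{\bfm\dagger}M_{1\alpha}\iota^\bfm_\mu=(\mu'|\bfm|\mu)\,U_\alpha,\qquad \sum_\alpha U_\alpha U_\alpha^\dagger=1,
\end{equation}
where $U_\alpha:V_\mu\to V_{\mu'}$ are the vector Clebsch-Gordan coefficients of $Spin(d-1)$. Our proofs use only the following properties of the explicit formulas. For $\mu'=\mu\pm\Box_k$ with $\mu,\mu'\in\bfm$ they are non-zero, and for even $d$ they are even in $m_n$. The only other non-zero elements have $\mu'=\mu$. These occur for even $d$ and are odd in $m_n$.

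Let $\check x$ be the vector $x$ with the sign of $x_1$ reversed. The reflected representation $\check\bfm$ acts on $V_\bfm$ with $M_{1\alpha}$ replaced by $-M_{1\alpha}$. Its highest weight is $\bfm$ for odd $d$, and $\bfm$ with $m_n\to-m_n$ for even $d$. By the properties just listed, it is brought to its standard Gelfand-Tsetlin form by signs which alternate with $\sum_k\mu_k$. We will meet these signs in the combination
\begin{equation}
\eta_{\mu\nu}=(-1)^{\sum_k(\mu_k-\nu_k)}.
\end{equation}

\subsection{Equivariant functions}

For two representations $W,W'$ let $\cH(W,W')$ be the space of functions $t:S^{d-1}\to\mathrm{Hom}(W',W)$ with $t(\Omega u)=\Omega\,t(u)\,\Omega^{-1}$ for all $\Omega\in Spin(d)$. Such a function is fixed by $t(e_1)$, which can be any $Spin(d-1)$ intertwiner. Thus $\cH(\bj,\bfm)$ has a basis $E_\mu^{\bj\bfm}$, labeled by the $\mu$ common to $\bj$ and $\bfm$, with $E_\mu^{\bj\bfm}(e_1)=\iota_\mu^\bj\iota_\mu^{\bfm\dagger}$. With the unit-normalized measure on the sphere,
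\begin{equation}\label{eq:Ealgebra}
E_\mu^{\bfm\bj}(u)E_\nu^{\bj\bfm'}(u)=\delta_{\mu\nu}E_\mu^{\bfm\bfm'}(u),\qquad
\int du\,E_\mu^{\bfm\bfm'}(u)=\delta_{\bfm\bfm'}\frac{\dim\mu}{\dim\bfm}.
\end{equation}
The vectors $|\mu\rangle=E_\mu^{\bj\bfm}/\sqrt{\dim\mu}$ are orthonormal for the inner product $\mathrm{tr}\,t^\dagger t'$.

Let $\cF_\bj$ be the space of $V_\bj$-valued finite sums of spherical harmonics. By Frobenius reciprocity it is spanned by the functions $E_\mu^{\bj\bfm}(u)v$ with $v\in V_\bfm$. A rotation-invariant operator $X$ on $\cF_\bj$ therefore has an integral kernel
\begin{equation}\label{eq:kernel}
X(u,u')=\sum_{\bfm}\sum_{\mu,\nu}X^{\mu\nu}_\bfm\,E_\mu^{\bj\bfm}(u)E_\nu^{\bfm\bj}(u'),
\end{equation}
of which only finitely many terms act on any given function. We call $X_\bfm^{\mu\nu}$ the coefficients of $X$. By~\eqref{eq:Ealgebra} they are related to the matrix of $X$ on $\cH(\bj,\bfm)$ by
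\begin{equation}\label{eq:coefmatrix}
X^{\mu\nu}_\bfm=\frac{\dim\bfm}{\sqrt{\dim\mu\,\dim\nu}}\,\langle\mu|X|\nu\rangle.
\end{equation}

\subsection{Orbital momentum and Fourier transform}
\label{sec:orbital}

Let $L$ be the operator which equals $l$ on spherical harmonics of degree $l$. On an equivariant function, $L(L+d-2)$ is the Casimir of $\mathrm{Hom}(V_\bfm,V_\bj)$ acting on $t(e_1)$. Only the generators $M_{1\alpha}$ contribute, and they give $-\sum_\alpha(M_{1\alpha}^2t-2M_{1\alpha}tM_{1\alpha}+tM_{1\alpha}^2)$. Using~\eqref{eq:rme},
\begin{equation}\label{eq:Lmatrix}
L(L+d-2)E_\mu^{\bj\bfm}=\big(C(\bj)+C(\bfm)-2C'(\mu)\big)E_\mu^{\bj\bfm}-2\sum_{\mu'}(\mu'|\bj|\mu)(\mu'|\bfm|\mu)^*E_{\mu'}^{\bj\bfm}.
\end{equation}
An eigenvalue $l$ can occur only if $\bj$ appears in the product of $\bfm$ with the traceless symmetric tensor of rank $l$. Then $\bj-\bfm$ is a weight of this tensor, and $l$ is a weight of $\bj\otimes\bfm^*$ in a coordinate plane, so
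\begin{equation}\label{eq:range}
\sum_i|j_i-m_i|\leq l\leq j_1+m_1.
\end{equation}
Since the possible eigenvalues are known, the projector onto $L=l$ is an explicit polynomial in the matrix~\eqref{eq:Lmatrix},
\begin{equation}\label{eq:Pi}
\Pi_l=\prod_{k\neq l}\frac{L(L+d-2)-k(k+d-2)}{(l-k)(l+k+d-2)},
\end{equation}
with $k$ running over the integers in the range~\eqref{eq:range}.

Let $I\in\cH(\check\bj,\bj)$ be the function with $I(e_1)=1$. It is the inversion tensor of the representation $\bj$. From $I(-e_1)=e^{-2\pi M_{12}}$ we get $I(-u)=(-1)^{2j_1}I(u)$. We define a second operator on $\cF_\bj$,
\begin{equation}\label{eq:Ltilde}
\widetilde L=I^{-1}LI,\qquad (-1)^{\widetilde L}=(-1)^{L+2j_1}.
\end{equation}
Its matrix is~\eqref{eq:Lmatrix} with the sign of the last sum reversed. Its projectors $\widetilde\Pi_l$ are given by~\eqref{eq:Pi} with $L\to\widetilde L$ and with $\check\bj$ in place of $\bj$ in~\eqref{eq:range}.

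Our Fourier transform is $\hat f(q)=\pi^{-h}\int d^dx\,e^{iq\cdot x}f(x)$. A homogeneous function of non-integer degree on $\mathbb{R}^d\setminus0$ extends uniquely to a homogeneous distribution. Bochner's formula~\cite{SteinWeiss} states that the transform of $|x|^{-d-v}\varphi(x/|x|)$ is $|q|^v(F(v)\varphi)(q/|q|)$, where
\begin{equation}\label{eq:F}
F(v)=i^L\,2^{-v}\,\frac{\Gamma\big(\frac{L-v}{2}\big)}{\Gamma\big(\frac{L+d+v}{2}\big)}.
\end{equation}
We write $\bar F$ for the same operator with $i\to-i$. Note that $F(-d-v)^{-1}=2^{-d}\bar F(v)$.

\section{Casimir equation}
\label{sec:casimir}

From now on the exchanged primary $\cO$ has dimension $\Delta=h+\delta$ and spin $\bj$, and $\lambda_i$ refers to $\bj$. In this section $\delta$ is generic.

\subsection{Decoupling of the recursion relation}

The projector onto the descendants of level $p$ has the form $|\cO|_p=\sum_iQ_i(P)|\cO\rangle\langle\cO|Q'_i(K)$, where $Q_i$ and $Q_i'$ are homogeneous polynomials of degree $p$ with values in $V_\bj$ and $V_\bj^*$. It is encoded by the inverse Gram matrix
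\begin{equation}
J_p(u,u')=\sum_iQ_i(u)Q_i'(u').
\end{equation}
We regard $J_p$ as the kernel of an invariant operator on $\cF_\bj$, and we define $g_{p,\bfm}^{\mu\nu}$ to be its coefficients.

The conformal Casimir $D(D-d)+\cC_{Spin(d)}-P\cdot K$ is constant on the family of $\cO$, and $P\cdot K|\cO|_p=P_\alpha|\cO|_{p-1}K_\alpha$. This is the operator form of the Casimir equation used in~\cite{Kravchuk}. It says that $X(\delta+p)=J_p$ obeys
\begin{equation}\label{eq:operatorrec}
\big(\xi^2-\delta^2+\cC_{Spin(d)}-C(\bj)\big)X(\xi)=u_\alpha X(\xi-1)u_\alpha.
\end{equation}
The right-hand side multiplies the kernel by $u\cdot u'$. We write
\begin{equation}
(u\cdot u')\,E_\mu^{\bj\bfm'}(u)E_\nu^{\bfm'\bj}(u')=\big(E_\mu^{\bj\bfm'}(u)\otimes u^T\big)\big(E_\nu^{\bfm'\bj}(u')\otimes u'\big),
\end{equation}
decompose $V_{\bfm'}\otimes\mathbb{C}^d$ between the two factors, and use~\eqref{eq:cdef}. The result is
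\begin{equation}\label{eq:scalarrec}
\big(p(2\delta+p)+C(\bfm)-C(\bj)\big)\,g^{\mu\nu}_{p,\bfm}=\sum_{\bfm'\in\bfm\otimes\Box}c_\mu(\bfm',\bfm)\,c_\nu(\bfm',\bfm)^*\,g^{\mu\nu}_{p-1,\bfm'}.
\end{equation}
The initial condition $J_0=1$ reads $g^{\mu\nu}_{0,\bfm}=\delta_{\bfm\bj}$ for all $\mu,\nu\in\bj$. Different pairs $(\mu,\nu)$ do not mix, and for generic $\delta$ the solution is unique.

\subsection{Restoring the external operators}
\label{sec:external}

We use the frame of~\cite{Kravchuk}, in which $z=se^{i\theta}$ and the block is
\begin{equation}\label{eq:block}
G=\langle0|\cO_4(\infty)\cO_3(e_1)|\cO|s^De^{\theta M_{12}}\cO_2(e_1)\cO_1(0)|0\rangle.
\end{equation}
Let $V_i$ be the representation of $\cO_i$, and set $W_L=(V_3\otimes\check V_4)^*$, $W_R=V_1\otimes\check V_2$ and $\Delta_{ij}=\Delta_i-\Delta_j$. The general three-point function is~\cite{Counting}
\begin{equation}
\langle0|\cO_4(\infty)\cO_3(x)|\cO\rangle=T_L(x)=|x|^{-\Delta-\Delta_{34}}\,t_L(x/|x|),\qquad t_L\in\cH(W_L,\bj).
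\end{equation}
Since $\langle0|\cO_4(\infty)$ is annihilated by $P$, inserting $P_\alpha$ in front of $|\cO\rangle$ acts on $T_L$ as $-\partial_\alpha$. By Hermitian conjugation, the right three-point function is the value at $x=e_1$ of $T_R(x)=|x|^{-\Delta+\Delta_{12}}t_R(x/|x|)$, with $t_R\in\cH(\bj,W_R)$, and inserting $K_\alpha$ acts on $T_R$ as $-\partial_\alpha$.

The spin-$\bfm$ part of $J_p$ is a sum of terms $Q(u)Q'(u')$, where $Q\in\cH(\bj,\bfm)$ and $Q'\in\cH(\bfm,\bj)$ are restrictions of homogeneous polynomials of degree $p$. Such a term contributes $s^{\Delta+p}\,t_L'(e_1)e^{\theta M_{12}}t_R'(e_1)$ to~\eqref{eq:block}, where $t'_L$ and $t_R'$ are obtained by acting with $Q(-\partial)$ on $T_L$ and with $Q'(-\partial)$ on $T_R$. The coefficient $\Lambda_{p,\bfm}$ of~\cite{Kravchuk} is the sum of the tensors $t_L'\otimes t_R'$.

We now Fourier transform $T_L$ with $e^{iq\cdot x}$ and $T_R$ with $e^{-iq\cdot x}$. The derivatives become multiplication by $i^pQ(q)$ and $(-i)^pQ'(q)$, and the phases cancel. Transforming back and using~\eqref{eq:kernel}, we obtain~\eqref{eq:factorization} with
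\begin{equation}\label{eq:LR}
\begin{aligned}
\cL_\mu^{p,\bfm}t_L&=F(v_L+p)^{-1}\big[(F(v_L)t_L)\,E_\mu^{\bj\bfm}\big],&\quad v_L&=\Delta+\Delta_{34}-d,\\
\cR_\nu^{p,\bfm}t_R&=\bar F(v_R+p)^{-1}\big[E_\nu^{\bfm\bj}\,(\bar F(v_R)t_R)\big],&\quad v_R&=\Delta-\Delta_{12}-d.
\end{aligned}
\end{equation}
These maps are regular for non-integer $v_L,v_R$. The description by derivatives shows that, for fixed $t_L$ and $t_R$, the sum $\Lambda_{p,\bfm}$ is a polynomial in $\Delta_{12},\Delta_{34}$ whose only singularities in $\Delta$ are those of $g_{p,\bfm}$.

If we label the three-point structures by the irreducible components of $W_L$ and $W_R$, every $F$ in~\eqref{eq:LR} is an explicit matrix by~\eqref{eq:Lmatrix}, \eqref{eq:Pi} and~\eqref{eq:F}. No $6j$ symbols have to be supplied. Clebsch-Gordan coefficients of the external representations enter only when one converts to another basis of structures.

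\subsection{A meromorphic solution}
\label{sec:meromorphic}

We first solve~\eqref{eq:operatorrec} for complex $\xi$. The conformal algebra acts on $V_\bj$-valued functions $f$ on $\mathbb{R}^d\setminus0$, with $P=-\partial$ and $D=\Delta-d-x\cdot\partial$. In appendix~\ref{app:algebra} we check that the Casimir takes the same value there as on $\cO$, and that $K$ acts as $\partial/\partial\tilde x$ on the inverted function
\begin{equation}\label{eq:inversion}
\tilde f(\tilde x)=|x|^{d-2\delta}I(x/|x|)f(x),\qquad \tilde x=x/x^2.
\end{equation}

Let $Df=(h+\xi)f$ with $\xi\pm\delta\notin\mathbb{Z}$. Then $f$ has degree $-d-(\xi-\delta)$ and $\tilde f$ has degree $\xi+\delta$. Let $\varphi$ be the restriction to the sphere of the Fourier transform of $f$, and let $2^dI\psi$ be that of $\tilde f$. By~\eqref{eq:F}, $\varphi=\cM(\xi)\psi$ with
\begin{equation}\label{eq:M}
\cM(\xi)=F(\xi-\delta)\,I^{-1}\bar F(\xi+\delta)\,I.
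\end{equation}
The generator $K_\alpha$ lowers $\xi$ by one and multiplies $\psi$ by $-iu_\alpha$. The generator $P_\alpha$ raises $\xi$ by one and multiplies $\varphi$ by $iu_\alpha$. Hence $P\cdot K$ sends $\varphi=\cM(\xi)\psi$ to $u_\alpha\cM(\xi-1)u_\alpha\psi$. Comparing with the value of the Casimir, we see that $\cM(\xi)$ solves~\eqref{eq:operatorrec}.

\subsection{The general form of the solution}

The operator $\cM$ has two series of simple poles, at $\xi=\pm\delta+p$ with $p=0,1,\ldots$. They come from
\begin{equation}\label{eq:resF}
\Res_{v=p}F(v)=-2^{1-p}\,i^p\sum_{l\equiv p\,(\mathrm{mod}\,2)}w_l(p)\,\Pi_l.
\end{equation}
The residues along each series solve~\eqref{eq:operatorrec}, so they are determined by the first one. Define $b_\nu(\delta)$ by
\begin{equation}\label{eq:bdef}
\big(\bar F(2\delta)I^{-1}\big)(e_1)=\sum_\nu b_\nu(\delta)\,\iota^\bj_\nu\iota_\nu^{\bj\dagger}.
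\end{equation}
These numbers describe the two-point function in momentum space. Recall that $\Pi_0$ is integration over the sphere, and that functions of $L$ are symmetric under this integral. Up to the common factor $-2/\Gamma(h)$, the first residues are therefore as follows.
\begin{itemize}
\item At $\xi=\delta$ the kernel is $(\bar F(2\delta)I^{-1})(u')\,I(u')$. Its coefficients are $b_\nu(\delta)\,\delta_{\bfm\bj}$.
\item At $\xi=-\delta$ the kernel is $(F(-2\delta)I^{-1})(u)\,I(u')$. Its coefficients are $(-1)^{2j_1}\eta_{\mu\nu}b_\mu(-\delta)\,\delta_{\bfm\check\bj}$.
\end{itemize}

In appendix~\ref{app:twopoint} we show that $b_\nu=\omega/\cN_\nu$, where
\begin{equation}\label{eq:N}
\omega(\delta)=\frac{(-i)^{2j_1}\pi}{\sin\pi(j_1-\delta)},\qquad
\cN_\nu(\delta)=\frac{4^\delta\,\Gamma(\delta+1-\kappa)\,\Gamma(\delta+1+\lambda_1)}{\cP_\nu(\delta)}.
\end{equation}
Here $\kappa=|j_n|$ for even $d$, while for odd $d$ we set $\kappa=0$ for bosons and $\kappa=\thalf$ for fermions. With $y_k$ referring to $\nu$, the denominator is
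\begin{equation}\label{eq:P}
\cP_\nu(\delta)=\prod_{k=1}^{\lfloor(d-1)/2\rfloor}\prod_{a\in Z_k}\big(\delta+a\sgn(|y_k|-a)\big),\qquad
Z_k=\{a\in\lambda_1+\mathbb{Z}:\ |\lambda_{k+1}|<a<\lambda_k\},
\end{equation}
where $\lambda_{n+1}=0$ for odd $d$. The function $\cN_\nu$ is the same for $\bj$ and $\check\bj$. We write $\cN^\bj_\nu$ when the spin needs to be shown.

Using $(-1)^{2j_1}\omega(-\delta)=-\omega(\delta)$ and the uniqueness of solutions of~\eqref{eq:scalarrec}, we conclude that
\begin{align}
\Res_{\xi=\delta+p}\cM^{\mu\nu}_\bfm(\xi)&=-\frac{2\omega(\delta)}{\Gamma(h)}\,\frac{g^{\mu\nu}_{p,\bfm}(\delta,\bj)}{\cN_\nu(\delta)},\label{eq:res1}\\
\Res_{\xi=-\delta+p}\cM^{\mu\nu}_\bfm(\xi)&=+\frac{2\omega(\delta)}{\Gamma(h)}\,\frac{\eta_{\mu\nu}\,g^{\mu\nu}_{p,\bfm}(-\delta,\check\bj)}{\cN_\mu(-\delta)}.\label{eq:res2}
\end{align}
The left-hand side of~\eqref{eq:res1} can also be read off from~\eqref{eq:M}. The first factor gives~\eqref{eq:resF}. The remaining factor is a function of $\widetilde L$, and by~\eqref{eq:Ltilde} only the eigenvalues $l'\equiv p+2j_1$ (mod 2) contribute. For these, the reflection formula of the gamma function gives
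\begin{equation}
i^p\,\bar F(p+2\delta)\big|_{L=l'}=\omega(\delta)\,2^{-p-2\delta}\,w_{l'}(p+2\delta).
\end{equation}
Substituting into~\eqref{eq:res1} and using~\eqref{eq:coefmatrix}, we arrive at~\eqref{eq:solution}. Together with~\eqref{eq:factorization}, this is our first main result.

\subsection{Example: Scalar correlators}

For external scalars $\mu$ and $\nu$ are trivial, and $\bj,\bfm$ are traceless symmetric of ranks $j,m$. The operator $L$ equals $j$ on $t_L$ and $m$ on $\cL t_L$, so $\cL$ and $\cR$ are numbers. With $k_\pm=\thalf(p\pm(m-j))$ we get
\begin{equation}\label{eq:scalarLambda}
\Lambda_{p,m}=4^p\,g_{p,m}\prod_{b\in\{\Delta_{34},-\Delta_{12}\}}\Big(\tfrac{\Delta+b+j}{2}\Big)_{k_+}\Big(\tfrac{\Delta+b-j-d+2}{2}\Big)_{k_-}.
\end{equation}
This is the factorization found in~\cite{DO}. From~\eqref{eq:c} we have $c(m,m+1)^2=\frac{m+d-2}{2m+d-2}$ and $c(m,m-1)^2=\frac{m}{2m+d-2}$, and~\eqref{eq:scalarrec} turns into the recursion of~\cite{HR} for $\Lambda_{p,m}$. For $j=0$ the sum in~\eqref{eq:solution} has a single term,
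\begin{equation}
g_{m+2k,m}=\frac{\dim\bfm}{4^{m+2k}\,k!\,(h)_{m+k}\,(\Delta-h+1)_k\,(\Delta)_{m+k}},
\end{equation}
whose dependence on $\Delta$ is that of~\cite{FK}.

\subsection{Example: Vector exchange in 4 dimensions}
\label{sec:vector}

Take $d=4$, $\bj=\bfm=(1,0)$ and $p=2$. The labels $\mu,\nu\in\{0,1\}$ are $Spin(3)$ spins. The matrices $\Pi_0$ and $\widetilde\Pi_0$ project on $\thalf(1,\sqrt3)$ and $\thalf(1,-\sqrt3)$, and $\Pi_2,\widetilde\Pi_2$ are their complements. Thus $\langle1|\Pi_l\widetilde\Pi_{l'}|1\rangle$ is $-\frac18$ for $l=l'=2$ and $\frac38$ in the other three cases. With $\cN_1=4^\delta\Gamma(\delta+1)\Gamma(\delta+3)/(\delta+1)$, equation~\eqref{eq:solution} gives
\begin{equation}\label{eq:vector}
g^{11}_{2,(1,0)}=\frac{1}{48(\delta+1)^2}+\frac{1}{72(\delta+1)(\delta+3)}.
\end{equation}
We can compare this with two steps of~\eqref{eq:scalarrec}. The paths through $(1,\pm1)$ have $c_1^2=\frac14$ and then $\frac13$. The path through $(2,0)$ has $c_1^2=\frac12$ and then $\frac29$. Their sum is
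\begin{equation}
\frac1{4\delta+4}\left(2\cdot\frac{\frac14\cdot\frac13}{2\delta+2}+\frac{\frac12\cdot\frac29}{2\delta+6}\right),
\end{equation}
which equals~\eqref{eq:vector}.

\section{Poles in the exchanged dimension}
\label{sec:poles}

\subsection{Positions and orders of the poles}
\label{sec:orders}

The functions $w_l$ are entire, so by~\eqref{eq:solution} the ratio $g^{\mu\nu}/\cN_\nu$ is entire in $\delta$. Since~\eqref{eq:scalarrec} implies $g^{\mu\nu}=(g^{\nu\mu})^*$ for real $\delta$, the same holds for $g^{\mu\nu}/\cN_\mu$.

The function $\cN_\nu$ has no zeros, and its poles come from two factors.
\begin{itemize}
\item $\Gamma(\delta+1-\kappa)$ has simple poles at the points $\delta<\kappa$ of $j_1+\mathbb{Z}$.
\item $\Gamma(\delta+1+\lambda_1)/\cP_\nu(\delta)$ has simple poles at the points of $\lambda_1+\mathbb{Z}$ which satisfy
\begin{equation}\label{eq:polelist}
|\lambda_i|<-\delta<y_{i-1},\qquad\text{or}\qquad |y_i|<\delta<\lambda_i,\qquad\text{or, for odd $d$,}\qquad 0<-\delta<|y_n|.
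\end{equation}
\end{itemize}
Here and below $y_0=\lambda_0=\infty$. The two lattices are disjoint for odd $d$ and equal for even $d$. By section~\ref{sec:external} we conclude that, for $\Delta$-independent $t_L$ and $t_R$, \emph{the poles of every coefficient of every conformal block are simple in odd $d$ and at most double in even $d$}. The statement for odd $d$ was obtained in~\cite{PTY} by other means.

\subsection{Null states}
\label{sec:null}

Let $\bj'=\bj\pm N\Box_i$ be a highest weight, with $N\geq1$. It first appears at level $N$. It does so exactly once, through the polynomial $\cD\in\cH(\bj,\bj')$ with components
\begin{equation}
\cD_\mu=\prod_{k=0}^{N-1}c_\mu\big(\bj\pm k\Box_i,\ \bj\pm(k+1)\Box_i\big).
\end{equation}
These are non-zero if $\mu\in\bj$ also occurs in $\bj'$, and we set $\cD_\mu=0$ otherwise. The generator $K$ can map this multiplet only to the preceding one in the same chain, so the multiplet is primary exactly when $P\cdot K=2N(\delta+N\pm\lambda_i)$ vanishes on it. This happens at $\delta_*=\mp\lambda_i-N$. These are the null states of types I and II of~\cite{PTY}.

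We denote the primary by $A=(\delta_*,\bj)$ and the null state by $B=(\delta_*+N,\bj')$. Only one path in~\eqref{eq:scalarrec} leads to $g_{N,\bj'}$, and at $\delta=\delta_*+\e$ its $k$-th denominator is $2k(\e+k-N)$. So $g^{\mu\nu}_{N,\bj'}$ has at most a simple pole, with residue
\begin{equation}\label{eq:R}
R^{\mu\nu}_{AB}=\frac{(-1)^{N-1}\,\cD_\mu\cD_\nu^*}{2^N\,N!\,(N-1)!}.
\end{equation}

Now let $\cD$ be any primary descendant of level $N$, not necessarily of type I or II. Multiplication by $\cD(P)$ intertwines the differential operators~\eqref{eq:Kmomentum} of $B$ and $A$ on polynomials, and hence on all functions. So $f=\cD(-\partial)f'$ is an intertwiner of the representations of section~\ref{sec:meromorphic}.

Consider the differential operator which sends $\tilde f'$ to $\tilde f$. It commutes with $K=\partial/\partial\tilde x$, so it has constant coefficients, and it lowers degrees by $N$. It therefore equals its principal part at $\tilde x=e_1$. There the prefactors in~\eqref{eq:inversion} are $1$ and the differential of the inversion is the reflection, so this operator is $\cD(-\check\partial)$. We thus have
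\begin{equation}
\varphi=i^N\cD(u)\varphi',\qquad \psi=i^NI_A^{-1}(u)\cD(\check u)I_B(u)\psi'=(-i)^N\cD(u)\psi'.
\end{equation}
The last step compares two equivariant functions at $u=e_1$. It follows that $\cD\cM_B=(-1)^N\cM_A\cD$, or
\begin{equation}\label{eq:intertwine}
\cD_\mu\,\cM_B^{\mu\nu}(\xi)=(-1)^N\,\cD_\nu\,\cM_A^{\mu\nu}(\xi).
\end{equation}

\subsection{Relations between blocks at special dimensions}
\label{sec:relations}

For $A=(\delta_*,\bj)$ with $2\delta_*\in\mathbb{Z}$, let $\bar A=(-\delta_*,\check\bj)$ be its shadow. To compare different primaries we label descendants by their dimension instead of their level. Thus $g_A(\e)$ denotes the array whose entry at $(\xi,\bfm)$, $\xi\in\delta_*+\mathbb{Z}$, is $g_{p,\bfm}(\delta_*+\e,\bj)$ with $p=\xi-\delta_*$. The entry is zero for $p<0$. By section~\ref{sec:orders}, the arrays
\begin{equation}
\Phi_A^{\mu\nu}(\e)=\frac{g_A^{\mu\nu}(\e)}{\cN^\bj_\nu(\delta_*+\e)},\qquad
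\bar\Phi_A^{\mu\nu}(\e)=\frac{\eta_{\mu\nu}\,g^{\mu\nu}_{\bar A}(\e)}{\cN^\bj_\mu(-\delta_*+\e)}
\end{equation}
are entire in $\e$. We suppress the labels $\mu\nu$ when they are the same in all terms.

Suppose first that $\delta_*\in j_1+\mathbb{Z}$. By~\eqref{eq:M}, each coefficient of $\cM$ at dimension $\delta_*+\e$ and argument $\xi+\zeta$ has the form $Y(\zeta,\e)/(\zeta^2-\e^2)$, with $Y$ holomorphic near the origin. The function $\chi(\e)=-4\e\,\omega(\delta_*+\e)/\Gamma(h)$ is even, holomorphic and non-zero there. Equations~\eqref{eq:res1} and~\eqref{eq:res2} become
\begin{equation}
\chi(\e)\,\Phi_A(\e)=Y(\e,\e),\qquad \chi(\e)\,\bar\Phi_A(\e)=Y(\e,-\e).
\end{equation}
At $\e=0$ they give
\begin{equation}\label{eq:rel1}
\Phi_A(0)=\bar\Phi_A(0).
\end{equation}
In their sum the terms linear in the second argument of $Y$ cancel, so
\begin{equation}
\chi(\e)\big(\Phi_A(\e)+\bar\Phi_A(\e)\big)=2Y(\e,0)+O(\e^2)=2\e^2\cM_A(\xi+\e)+O(\e^2).
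\end{equation}
On the right the dimension is exactly $\delta_*$, so we can apply~\eqref{eq:intertwine}. Since $\omega(\delta+N)=(-1)^N\omega(\delta)$, every primary descendant $B$ of $A$ gives
\begin{equation}\label{eq:rel2}
\cD_\nu\big(\Phi_A(\e)+\bar\Phi_A(\e)\big)=\cD_\mu\big(\Phi_B(\e)+\bar\Phi_B(\e)\big)+O(\e^2).
\end{equation}
Because the error is of second order, this relation determines double poles completely. With~\eqref{eq:rel1} it also implies
\begin{equation}\label{eq:rel3}
\cD_\nu\,\Phi_A(0)=\cD_\mu\,\Phi_B(0).
\end{equation}

Equation~\eqref{eq:rel3} holds for $\delta_*\in j_1+\thalf+\mathbb{Z}$ as well. In this case $\omega(\delta_*)$ is finite and non-zero. The operator $\cM$ commutes with $(-1)^L$. On the subspace where $L\equiv\xi-\delta_*$ (mod 2) we have $\widetilde L\equiv\xi+\delta_*+1$, so the factor $\bar F$ in~\eqref{eq:M} is regular there. The residue of $\cM_A$ on this subspace is thus the limit of~\eqref{eq:res1}. On the complementary subspace $\Phi_A$ vanishes by~\eqref{eq:solution}. Since $\cD$ has parity $(-1)^N$, it maps the subspace for $B$ into the subspace for $A$, and the residue of~\eqref{eq:intertwine} gives~\eqref{eq:rel3}.

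\subsection{The polar parts}
\label{sec:polar}

We write $\simeq$ for equality of all entries up to terms regular at $\e=0$, and we define
\begin{equation}\label{eq:sigma}
\sigma^{\mu\nu}_A(\e)=\eta_{\mu\nu}\,\frac{\cN^\bj_\nu(\delta_*+\e)}{\cN^\bj_\mu(-\delta_*+\e)}.
\end{equation}
By section~\ref{sec:orders}, each pole belongs to exactly one of the following four cases.

\paragraph{(a) A null state $B$ of type I or II, with $d$ odd or $\delta_*\geq-\kappa$.} Then
\begin{equation}\label{eq:casea}
g_A\simeq\frac{R_{AB}}{\e}\,g_B.
\end{equation}
Indeed, comparing the poles of $\cN_\nu$ with~\eqref{eq:interlace}, we see that $\cN_\nu$ has a simple pole if $\nu\in\bj'$ and is regular otherwise. (For even $d$ and $-\kappa\leq\delta_*<\kappa$, the null state changes the last row, $|j_n'|\leq|j_n|$, and every $\nu\in\bj$ occurs in $\bj'$.) If $\mu$ or $\nu$ is not in $\bj'$, there is no pole and $R_{AB}=0$. Otherwise~\eqref{eq:rel3} shows that $\Res g_A$ is a non-zero multiple of $\Phi_B(0)$. Their entries at $B$ are $R_{AB}\neq0$ and $1/\cN^{\bj'}_\nu(\delta_*+N)$. Hence $\cN^{\bj'}_\nu$ is finite at this point, $g_B$ is regular, and~\eqref{eq:casea} follows.

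\paragraph{(b) Negative $\delta_*\in j_1+\mathbb{Z}$ for odd $d$, or $\delta_*=-\lambda_i$ with $i<n$ for even $d$.} Here $\cN_\nu$ has a simple pole at $\delta_*$ and $\cN_\mu$ is finite at $-\delta_*$. So~\eqref{eq:rel1} gives
\begin{equation}\label{eq:caseb}
g_A\simeq\frac{\Res\sigma_A}{\e}\,g_{\bar A}.
\end{equation}

\paragraph{(c) Odd $d$ and $\delta_*=-a$ with $a\in Z_n$.} Then
\begin{equation}\label{eq:casec}
g_A\simeq\sgn(\mu_n\nu_n)\,\frac{\Res\sigma_A}{\e}\,g_{\bar A}.
\end{equation}
By~\eqref{eq:polelist}, both $g_A$ and $\sigma_A$ are regular unless $|\mu_n|,|\nu_n|>a$. When these inequalities hold,~\eqref{eq:casec} is~\eqref{eq:rel3} for the null state $B=\bar A$, whose components are found in~\eqref{eq:typeIV}.

\paragraph{(d) Even $d$ and $\delta_*=-a\in j_1+\mathbb{Z}$ with $|\lambda_i|<a<\lambda_{i-1}$.} This is the only case with double poles. Let $B=(-\lambda_i,\bj')$ be the null state of $A$ in which $\lambda_i$ is raised to $a$. For $i>1$, let $C$ be the null state of $\bar A$ in which $\lambda_{i-1}$ is lowered to $a$. The primaries $B,\bar B,\bar A,C$ lie at the positive levels $a-\lambda_i$, $a+\lambda_i$, $2a$ and $a+\lambda_{i-1}$ above $A$. We claim that
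\begin{equation}\label{eq:cased}
g_A\simeq\begin{cases}
\dfrac{R_{AB}}{\e}\big(g_B+\sigma_B(0)\,g_{\bar B}\big)+S\Big(\dfrac\tau\e-\dfrac1{\e^2}\Big)g_{\bar A},&\mu\in\bj',\ \nu\in\bj',\\[10pt]
+\dfrac{\Res\sigma_A}{\e}\,g_{\bar A},&\mu\in\bj',\ \nu\notin\bj',\\[10pt]
-\dfrac{\Res\sigma_A}{\e}\,g_{\bar A},&\mu\notin\bj',\ \nu\in\bj',\\[10pt]
\dfrac{\sigma_A(0)\,R_{\bar AC}}{\e}\,g_C,&\mu\notin\bj',\ \nu\notin\bj'.
\end{cases}
\end{equation}
All arrays are evaluated at $\e$, and
\begin{equation}\label{eq:Stau}
S^{\mu\nu}=\lim_{\e\to0}\e^2\sigma^{\mu\nu}_A(\e),\qquad
\tau^{\mu\nu}=\frac{d}{d\e}\log\frac{\cN^\bj_\nu(-a+\e)\,\cN^\bj_\mu(a+\e)}{\cN^{\bj'}_\nu(-\lambda_i+\e)\,\cN^{\bj'}_\mu(\lambda_i+\e)}\bigg|_{\e=0}.
\end{equation}

To prove this, note that $\nu\in\bj'$ means $y_{i-1}>a$. For such $\nu$, section~\ref{sec:orders} shows that $\cN^\bj_\nu$ has a double pole at $-a$ and is finite at $a$, while $\cN_\nu^{\bj'}$ has simple poles at $\pm\lambda_i$. For the other $\nu$, $\cN^\bj_\nu$ has simple poles at $\pm a$.

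Let $\mu,\nu\in\bj'$. We write the four terms of~\eqref{eq:rel2} as
\begin{equation}
k_X\,\e^{o_X}\big(1-\e\tau_X+O(\e^2)\big)\,g_X(\e),
\end{equation}
with constants $k_X\neq0$ and $\tau_X$, and with $o_X=2,0,1,1$ for $X=A,\bar A,B,\bar B$. By definition,
\begin{equation}
k_{\bar A}/k_A=S,\qquad k_{\bar B}/k_B=\sigma_B(0),\qquad \tau_A+\tau_{\bar A}-\tau_B-\tau_{\bar B}=\tau.
\end{equation}
By~\eqref{eq:rel1} and~\eqref{eq:rel3}, all four terms equal $k_{\bar A}g_{\bar A}(0)$ at $\e=0$. Therefore~\eqref{eq:rel2} reads
\begin{equation}
k_A\e^2g_A+k_{\bar A}g_{\bar A}-k_B\e\,g_B-k_{\bar B}\e\,g_{\bar B}=\e\,\tau\,k_{\bar A}g_{\bar A}+O(\e^2).
\end{equation}
To find $k_B/k_A$ we look at the entry at $B$. It vanishes in $g_{\bar A}$, which starts at a higher dimension. It vanishes in $g_{\bar B}$ for the same reason if $\lambda_i>0$. If $\lambda_i\leq0$, then $i=n$, and it vanishes because $\bj'$ is $2a$ boxes away from $\check\bj'$ while the level is only $2|\lambda_n|$. Thus $k_B/k_A=R_{AB}$, and dividing by $k_A\e^2$ gives the first line of~\eqref{eq:cased}.

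If $\nu\in\bj'$ and $\mu\notin\bj'$, then $\cD_\mu=0$ and~\eqref{eq:rel2} gives $g_A\simeq-\sigma_Ag_{\bar A}$. If $\nu\notin\bj'$, then~\eqref{eq:rel1} gives $g_A\simeq\sigma_Ag_{\bar A}$. In the two mixed cases $\sigma_A$ has a simple pole and $g_{\bar A}$ is regular, which yields the second and third lines. In the last case $\sigma_A$ is regular and the pole of $g_{\bar A}$ is given by~\eqref{eq:casea}, which yields the fourth line.

\subsection{The residue recursion relation}
\label{sec:recursion}

Each of~\eqref{eq:casea}--\eqref{eq:cased} has the form $g_A^{\mu\nu}\simeq\sum_X\gamma_X^{\mu\nu}(\e)\,g_X^{\mu\nu}$. Here $X$ runs over at most four primaries, with spins $\bj_X$ and levels $N_X\geq1$, and $\gamma_X$ is a combination of $1/\e$ and $1/\e^2$. For $t=t_L\otimes t_R$ define
\begin{equation}\label{eq:GammaX}
\Gamma_X\,t=\sum_{\mu,\nu}\gamma_X^{\mu\nu}(\e)\;\cL_\mu^{N_X,\bj_X}t_L\otimes\cR_\nu^{N_X,\bj_X}t_R,
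\end{equation}
with $\cL,\cR$ evaluated at $\delta=\delta_*+\e$. By~\eqref{eq:Ealgebra} and~\eqref{eq:LR}, applying $\cL_\mu^{N_X,\bj_X}$ for $A$ and then $\cL_{\mu'}^{p,\bfm}$ for $X$ gives $\delta_{\mu\mu'}\cL_\mu^{N_X+p,\bfm}$, and likewise for $\cR$. For generic $\Delta_{12},\Delta_{34}$ all these maps are regular at $\e=0$. Equation~\eqref{eq:factorization} then turns the relation between arrays into one between blocks,
\begin{equation}\label{eq:blockpole}
G_{\delta,\bj}[t]\simeq\sum_XG_{\delta+N_X,\bj_X}[\Gamma_Xt].
\end{equation}

This relation holds for all $\Delta_{12},\Delta_{34}$, including zero. To see this, call a tensor in $\cH(\bj,\bfm)\otimes\cH(\bfm,\bj)$ polynomial of degree $p$ if it is a sum of products of restrictions of homogeneous polynomials of degree $p$. The Laurent coefficients of $g_{p,\bfm}$ have this property. By~\eqref{eq:Ealgebra}, multiplying components preserves it and adds the degrees. Now $\gamma_X$ is the polar part of the entry at $X$ of $g_A-\sum_{N_{X'}<N_X}\gamma_{X'}g_{X'}$, so by induction it is polynomial of degree $N_X$. Hence $\Gamma_X$ acts on $T_L$ and $T_R$ by derivatives, and $\e^2\Gamma_X$ is a polynomial in $\e,\Delta_{12},\Delta_{34}$. At each order in $s$, the polar parts of both sides of~\eqref{eq:blockpole} are thus polynomials in $\Delta_{12},\Delta_{34}$, and so they agree everywhere.

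To sum over the poles we pass to the radial coordinate $\rho=re^{i\phi}$ of~\cite{HR}, $z=4\rho/(1+\rho)^2$, and define
\begin{equation}\label{eq:H}
H_{\delta,\bj}[t]\propto(4r)^{-\Delta}\langle0|\cO_4(-e_1)\cO_3(e_1)|\cO|r^De^{\phi M_{12}}\cO_2(e_1)\cO_1(-e_1)|0\rangle.
\end{equation}
The constant depends only on the external operators and is fixed by $H|_{r=0}=t_L(e_1)e^{\phi M_{12}}t_R(e_1)$. The change of frame acts only on the external operators, so it preserves~\eqref{eq:blockpole}. Each coefficient of the $r$-expansion of $H$ is rational in $\delta$, and in appendix~\ref{app:large} we compute its limit as $\delta\to\infty$. Such a function is the sum of this limit and its polar parts, which we denote by $\Pol$. Therefore
\begin{equation}\label{eq:final}
H_{\delta,\bj}[t]=\frac{t_L(e_1)\,e^{\phi M_{12}}\,t_R(e_1)}{(1-r^2)^{h-1}\,|1-\rho^2|}
+\sum_{\delta_*}\ \Pol_{\delta=\delta_*}\ \sum_X(4r)^{N_X}H_{\delta+N_X,\bj_X}[\Gamma_Xt].
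\end{equation}

This identity of power series in $r$ is our second main result. Finitely many terms contribute at each order, and $N_X\geq1$, so it determines $H$ order by order. In cases (a)--(c) it needs only the value of $H$ at $X$, as in the usual recursion. In case (d) it also needs the finite parts at $B$ and $\bar B$ and the first derivative at $\bar A$. These are read off from the partial fractions already found at lower orders.

\subsection{Example: Simple and double poles}

For external scalars and $\bj'=\bj+N\Box_1$, the pole is at $\Delta=1-j-N$. In odd $d$, equations~\eqref{eq:scalarLambda}, \eqref{eq:R} and~\eqref{eq:casea} give the residue
\begin{equation}
-\frac{N}{(N!)^2}\,\frac{(j+d-2)_N}{(j+h-1)_N}\Big(\tfrac{\Delta_{12}+1-N}{2}\Big)_N\Big(\tfrac{\Delta_{34}+1-N}{2}\Big)_N.
\end{equation}
This is the type I residue of~\cite{PTY}, whose blocks are ours multiplied by $(d-2)_j/\big((-2)^j(h-1)_j\big)$.

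For a double pole, take the vector of section~\ref{sec:vector} at $\delta_*=-1$, with $\mu=\nu=1$. Here $a=1$ and $i=2$, and $B$ and $\bar B$ are the self-dual and anti-self-dual two-forms with $\delta=0$. We have $\cN_1^{(1,1)}=4^\delta\Gamma(\delta)\Gamma(\delta+3)$, and so
\begin{equation}
R_{AB}=\frac18,\qquad\sigma_B(0)=1,\qquad S=\frac1{48},\qquad
\tau=\frac{d}{d\e}\log\frac{(1+\e)(3+\e)}{(2+\e)^2}\bigg|_{\e=0}=\frac13.
\end{equation}
Consider the entry at $\bar A$. There $g_{\bar A}=1$, and one step of~\eqref{eq:scalarrec} gives $g_B=g_{\bar B}=1/(6\e)$. Equation~\eqref{eq:cased} predicts
\begin{equation}
g^{11}_{2,(1,0)}\simeq\frac{1}{8\e}\cdot\frac{2}{6\e}+\frac1{48}\Big(\frac1{3\e}-\frac1{\e^2}\Big)=\frac1{48\e^2}+\frac1{144\e},
\end{equation}
and both terms agree with~\eqref{eq:vector}.

\section{Conclusions}
\label{sec:conclusions}

For arbitrary external and exchanged representations and every integer $d\geq3$, we have obtained
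\begin{enumerate}
\item The solution~\eqref{eq:factorization}, \eqref{eq:solution} of the Casimir recursion relation. It gives any coefficient of the $z$-expansion without reference to lower levels, and its only representation-theoretic input is the Gelfand-Tsetlin matrix elements.
\item The polar parts~\eqref{eq:casea}--\eqref{eq:cased} at all poles in $\Delta$, which are at most double, and the recursion relation~\eqref{eq:final} for the $\rho$-expansion.
\end{enumerate}

We have not implemented these formulas and make no claim about running times. The natural next step is a program for general blocks in $d=4$ based on~\eqref{eq:final}, along the lines of~\cite{blocks3d}. Writing crossing equations still requires the Clebsch-Gordan coefficients of the external representations, since different channels pair the operators differently. The coefficients $g^{\mu\nu}_{p,\bfm}$ describe the projector $|\cO|$ itself, so they also apply to higher-point, defect and thermal blocks. We leave open whether~\eqref{eq:M} has a superconformal analogue.

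\appendix

\section{Conformal algebra and its action on functions}
\label{app:algebra}

Our conventions are those of~\cite{Kravchuk}. In particular $P^\dagger=K$, $M^\dagger=-M$ and
\begin{equation}
[K_\alpha,P_\beta]=2\delta_{\alpha\beta}D+2M_{\alpha\beta},\qquad
[M_{\alpha\beta},P_\gamma]=\delta_{\alpha\gamma}P_\beta-\delta_{\beta\gamma}P_\alpha,\qquad [D,P_\alpha]=P_\alpha.
\end{equation}
Commuting the generators through a polynomial in $P$, we find that they act on descendants by
\begin{equation}\label{eq:Kmomentum}
D=\Delta+P\cdot\partial_P,\qquad
K_\alpha=2(P\cdot\partial_P+\Delta)\partial_{P_\alpha}-P_\alpha\partial_P^2+2M_{\alpha\beta}\partial_{P_\beta},
\end{equation}
where $M_{\alpha\beta}$ now acts on $V_\bj$. The Casimir is a differential operator which acts as a constant on all polynomials, so it equals that constant identically. Setting $P=iq$ and undoing the Fourier transform replaces $P$ by $-\partial$ and $\partial_P$ by $x$. This gives $D=\Delta-d-x\cdot\partial$ and
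\begin{equation}\label{eq:Kposition}
K_\alpha=x^2\partial_\alpha-2x_\alpha\,x\cdot\partial-(d-2\delta)x_\alpha+2M_{\alpha\beta}x_\beta.
\end{equation}
The first two terms are $\partial/\partial\tilde x_\alpha$. When this derivative acts on the factor $|x|^{d-2\delta}$ in~\eqref{eq:inversion}, it produces the third term. When it acts on $I$, it produces $x^2I^{-1}\partial_\alpha I=2M_{\alpha\beta}x_\beta$. By equivariance it is enough to check this at $x=e_1$, where $\partial_\alpha I=-2M_{1\alpha}$. So $K$ acts on $\tilde f$ as $\partial/\partial\tilde x$.

\section{Two-point function in momentum space}
\label{app:twopoint}

\subsection{Dependence on the little-group representation}

The first step is the spectrum-generating argument of~\cite{Mack,BOO}, which was used for $d=3$ in~\cite{EIK}. Let $\varphi\in\cH(\bj,\check\bj)$ have components $\varphi_\nu$, defined as in~\eqref{eq:bdef}. Extend it to a function of $P$ of degree $2\delta$, and suppose that it is annihilated by the operator $K$ of~\eqref{eq:Kmomentum} with $\Delta=h-\delta$.

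At $P=e_1$ and for $\alpha,\beta\geq2$ we have $\partial_1\varphi=2\delta\varphi$ and $\partial_\alpha\varphi=\{M_{1\alpha},\varphi\}$. The term $P_\alpha\partial_P^2$ drops out, so $K_\alpha\varphi=0$ reads
\begin{equation}
(\delta+h-1)\{M_{1\alpha},\varphi\}-2\delta M_{1\alpha}\varphi+\{M_{\alpha\beta}M_{1\beta},\varphi\}=0.
\end{equation}
The commutation relations give $M_{\alpha\beta}M_{1\beta}=-\thalf[\cC',M_{1\alpha}]-(h-1)M_{1\alpha}$, where $\cC'$ is the Casimir of $Spin(d-1)$. Hence $2\delta[\varphi,M_{1\alpha}]=\{[\cC',M_{1\alpha}],\varphi\}$. We take the matrix element from $\nu$ to $\nu+\Box_k$, for which $\cC'$ changes by $2y_k+1$, and cancel the non-zero reduced matrix element. This leaves
\begin{equation}\label{eq:ratio}
(\delta-y_k-\thalf)\,\varphi_{\nu+\Box_k}=(\delta+y_k+\thalf)\,\varphi_\nu.
\end{equation}

In the representation with $\Delta=h-\delta$, the inversion~\eqref{eq:inversion} maps $|x|^{-d-2\delta}I^{-1}$ to a constant, so this function is annihilated by $K$. Its Fourier transform is $(-1)^{2j_1}|q|^{2\delta}\bar F(2\delta)I^{-1}$. Therefore $b_\nu(\delta)$ obeys~\eqref{eq:ratio}.

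\subsection{Normalization}

By parity and~\eqref{eq:range}, $I^{-1}$ contains only the harmonics $l=2\kappa,2\kappa+2,\ldots,2j_1$. On these,
\begin{equation}
\bar F(2\delta)=\frac{(-i)^{2\kappa}\,4^{-\delta}\,\Gamma(\kappa-\delta)}{\Gamma(\delta+1+\lambda_1)}
\Big[(-1)^{\frac l2-\kappa}(\kappa-\delta)_{\frac l2-\kappa}\big(\tfrac l2+h+\delta\big)_{j_1-\frac l2}\Big].
\end{equation}
The bracket is a monic polynomial in $\delta$ of degree $j_1-\kappa$ for every $l$. Since $I^{-1}(e_1)=1$, it follows that $b_\nu$ is the prefactor times a monic polynomial $\cP_\nu$ of degree $j_1-\kappa$.

Let $\nu^+$ have $\nu^+_k=j_k$. Let $\nu^-$ have $\nu_k^-=|j_{k+1}|$ for $k<n$ and, for odd $d$, $\nu^-_n=\kappa$. On the way from $\nu^-$ to $\nu^+$, the number $y_k+\thalf$ in~\eqref{eq:ratio} takes each value in $Z_k$ once. With $Z=\bigcup_kZ_k$ we get
\begin{equation}
\cP_{\nu^+}(\delta)\prod_{a\in Z}(\delta-a)=\cP_{\nu^-}(\delta)\prod_{a\in Z}(\delta+a).
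\end{equation}
The set $Z$ consists of $j_1-\kappa$ distinct positive numbers. Hence $\cP_{\nu^-}=\prod_{a\in Z}(\delta-a)$, and~\eqref{eq:ratio} then gives~\eqref{eq:P} for all $\nu$. Applying the reflection formula to $\Gamma(\kappa-\delta)$ yields $b_\nu=\omega/\cN_\nu$.

\subsection{The additional null states in odd dimensions}

Let $d$ be odd and $a\in Z_n$. Then $(\lambda_1,\ldots,\lambda_n,a)$ is the infinitesimal character of a finite-dimensional representation of the conformal algebra. The middle map of its generalized Bernstein-Gelfand-Gelfand resolution~\cite{Lepowsky} is a non-zero homomorphism from the family of $(a,\bj)$ to that of $(-a,\bj)$. Thus $A=(-a,\bj)$ has a primary descendant $\bar A$ at level $2a$. This is the null state of type IV of~\cite{PTY,EIK}.

Viewed as an element of $\cH(\bj,\check\bj)$, it obeys~\eqref{eq:ratio} with $\delta=a$. For $k=n$ and $y_n=a-\thalf$ that equation gives $\varphi_\nu=0$, and iterating downwards we find $\varphi_\nu=0$ whenever $|\nu_n|<a$. On each of the two regions $\pm\nu_n>a$ the solution is unique up to a factor. It is therefore a multiple of the restriction $b^\pm$ of $b_\nu(a)$ to that region.

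The map $u\to-u$ acts on $\varphi(e_1)$ through the rotation $e^{\pi M_{12}}$, which reverses the sign of $\nu_n$. So it exchanges the two regions. The function $b^++b^-$ has parity $(-1)^{2j_1}$, whereas a polynomial of degree $2a$ has the opposite parity. The null state is thus proportional to $b^+-b^-$. In the standard basis of $\cH(\bj,\bj)$ this means
\begin{equation}\label{eq:typeIV}
\frac{\cD_\mu}{\cD_\nu}=\eta_{\mu\nu}\,\sgn(\mu_n\nu_n)\,\frac{\cN_\nu(a)}{\cN_\mu(a)},\qquad|\mu_n|,|\nu_n|>a.
\end{equation}

\section{The limit of large $\Delta$}
\label{app:large}

This limit was obtained from the Casimir equation for scalars in~\cite{KPS} and for general blocks in $d=3$ in~\cite{EIK}. The following argument applies in any $d$.

At fixed $t_L$, the three-point function of $\cO_4(x_4)$, $\cO_3(x_3)$ and $\cO(x)$ depends on $\Delta$ only through the factor $\big(|x_{34}|/(|x-x_3||x-x_4|)\big)^\Delta$. Therefore
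\begin{equation}\label{eq:generating}
\langle0|\cO_4(-e_1)\cO_3(e_1)e^{x\cdot P}|\cO\rangle=2^\Delta\big(1+2x\cdot\check x+|x|^4\big)^{-\Delta/2}\,U(x),
\end{equation}
where $U$ is analytic near $0$ and independent of $\Delta$. The conformal map which takes $(0,e_1,-e_1)$ to $(0,e_1,\infty)$ preserves the first axis and does not rotate frames on it. So $U(0)$ is $t_L(e_1)$ times a constant which depends only on $\cO_3$ and $\cO_4$.

Set $\mathsf a^\dagger=P/\sqrt{2\Delta}$ and $\mathsf a=K/\sqrt{2\Delta}$. By~\eqref{eq:Kmomentum}, at any fixed level these become canonical oscillators as $\Delta\to\infty$, and they act trivially on $V_\bj$. Replacing $x$ by $x/\sqrt{2\Delta}$ in~\eqref{eq:generating}, we see that $2^{-\Delta}$ times the left state tends, level by level, to $U(0)\langle0|e^{-\mathsf a\cdot\check{\mathsf a}/2}$, where $\langle 0|$ is now the oscillator vacuum. The right state is treated in the same way.

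Thus~\eqref{eq:H} tends to $t_L(e_1)e^{\phi M_{12}}t_R(e_1)$ times the overlap of two Gaussian states. Let $\Sigma$ be the reflection $x\mapsto\check x$ and $\Omega$ the rotation of $\mathbb{R}^d$ by $\phi$ in the plane 1-2. The overlap is
\begin{equation}
\det\big(1-r^2\,\Sigma\,\Omega\,\Sigma\,\Omega^{-1}\big)^{-1/2}=\det\big(1-r^2\Omega^{-2}\big)^{-1/2}=\frac{1}{(1-r^2)^{h-1}\,|1-\rho^2|},
\end{equation}
which gives the first term of~\eqref{eq:final}.

\begin{thebibliography}{99}
\bibitem{RRTV} R.~Rattazzi, V.~S.~Rychkov, E.~Tonni and A.~Vichi, \emph{Bounding scalar operator dimensions in 4D CFT}, arXiv:0807.0004.
\bibitem{Review} D.~Poland, S.~Rychkov and A.~Vichi, \emph{The conformal bootstrap: theory, numerical techniques, and applications}, arXiv:1805.04405.
\bibitem{DO} F.~A.~Dolan and H.~Osborn, \emph{Conformal partial waves and the operator product expansion}, hep-th/0309180.
\bibitem{CPPR} M.~S.~Costa, J.~Penedones, D.~Poland and S.~Rychkov, \emph{Spinning conformal blocks}, arXiv:1109.6321.
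\bibitem{Seed4d} A.~Castedo Echeverri, E.~Elkhidir, D.~Karateev and M.~Serone, \emph{Seed conformal blocks in 4D CFT}, arXiv:1601.05325.
\bibitem{WeightShifting} D.~Karateev, P.~Kravchuk and D.~Simmons-Duffin, \emph{Weight shifting operators and conformal blocks}, arXiv:1706.07813.
\bibitem{BuricSchomerus} I.~Buri\'c and V.~Schomerus, \emph{Universal spinning Casimir equations and their solutions}, arXiv:2211.14340.
\bibitem{Fortin} J.-F.~Fortin, W.-J.~Ma, V.~Prilepina and W.~Skiba, \emph{Efficient rules for all conformal blocks}, arXiv:2002.09007.
\bibitem{HR} M.~Hogervorst and S.~Rychkov, \emph{Radial coordinates for conformal blocks}, arXiv:1303.1111.
\bibitem{Radial} M.~S.~Costa, T.~Hansen, J.~Penedones and E.~Trevisani, \emph{Radial expansion for spinning conformal blocks}, arXiv:1603.05552.
\bibitem{Kravchuk} P.~Kravchuk, \emph{Casimir recursion relations for general conformal blocks}, arXiv:1709.05347.
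\bibitem{Zamolodchikov} Al.~B.~Zamolodchikov, \emph{Conformal symmetry in two dimensions: an explicit recurrence formula for the conformal partial wave amplitude}, Commun.\ Math.\ Phys.\ \textbf{96} (1984) 419.
\bibitem{KPS} F.~Kos, D.~Poland and D.~Simmons-Duffin, \emph{Bootstrapping the $O(N)$ vector models}, arXiv:1307.6856; \emph{Bootstrapping mixed correlators in the 3D Ising model}, arXiv:1406.4858.
\bibitem{PTY} J.~Penedones, E.~Trevisani and M.~Yamazaki, \emph{Recursion relations for conformal blocks}, arXiv:1509.00428.
\bibitem{EIK} R.~S.~Erramilli, L.~V.~Iliesiu and P.~Kravchuk, \emph{Recursion relation for general 3d blocks}, arXiv:1907.11247.
\bibitem{blocks3d} R.~S.~Erramilli et al., \emph{blocks\_3d: software for general 3d conformal blocks}, arXiv:2011.01959.
\bibitem{Yamazaki} M.~Yamazaki, \emph{Comments on determinant formulas for general CFTs}, arXiv:1601.04072.
\bibitem{Mack} G.~Mack, \emph{All unitary ray representations of the conformal group $SU(2,2)$ with positive energy}, Commun.\ Math.\ Phys.\ \textbf{55} (1977) 1.
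\bibitem{Dobrev} V.~K.~Dobrev, G.~Mack, V.~B.~Petkova, S.~G.~Petrova and I.~T.~Todorov, \emph{Harmonic analysis on the $n$-dimensional Lorentz group and its application to conformal quantum field theory}, Lect.\ Notes Phys.\ \textbf{63} (1977).
\bibitem{Harmonic} D.~Karateev, P.~Kravchuk and D.~Simmons-Duffin, \emph{Harmonic analysis and mean field theory}, arXiv:1809.05111.
\bibitem{SSI} V.~Schomerus, E.~Sobko and M.~Isachenkov, \emph{Harmony of spinning conformal blocks}, arXiv:1612.02479.
\bibitem{GrossKunze} K.~I.~Gross and R.~A.~Kunze, \emph{Bessel functions and representation theory, II}, J.\ Funct.\ Anal.\ \textbf{25} (1977) 1.
\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J.\ Funct.\ Anal.\ \textbf{88} (1990) 64.
\bibitem{Nakahama} R.~Nakahama, \emph{Norm computation and analytic continuation of vector valued holomorphic discrete series representations}, arXiv:1506.05919.
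\bibitem{SteinWeiss} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press (1971), chapter IV.
\bibitem{Counting} P.~Kravchuk and D.~Simmons-Duffin, \emph{Counting conformal correlators}, arXiv:1612.08987.
\bibitem{BOO} T.~Branson, G.~\'Olafsson and B.~{\O}rsted, \emph{Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup}, J.\ Funct.\ Anal.\ \textbf{135} (1996) 163.
\bibitem{Lepowsky} J.~Lepowsky, \emph{A generalization of the Bernstein-Gelfand-Gelfand resolution}, J.\ Algebra \textbf{49} (1977) 496.
\end{thebibliography}

\end{document}
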